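\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\title{Exact radiation rates in noncommutative electrodynamics and the absence of Lorentz violating amplification in high energy gamma rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radiation by relativistic electrons in noncommutative electrodynamics is computed with the electron and the photon described by the same action. For a uniform magnetic field $\vec b$, the tree level rates of synchrotron emission and one-photon pair creation are obtained to all orders in the noncommutativity vector $\vec\theta$, for any orientation, with spin and recoil included. They are the ordinary rates with field and normalization rescaled by powers of $1+\vec\theta\cdot\vec b$. The $\gamma^4$ enhancement and the vacuum Cherenkov radiation reported in earlier first order calculations are therefore absent. In the classical Poisson limit it is shown, for non-uniform fields and any $\theta^{\mu\nu}$, that a charge never outruns its own radiation. It follows that the rates of these processes in pulsars are far from being sensitive to $\theta\sim(10\,{\rm TeV})^{-2}$.
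\end{abstract}

\section{INTRODUCTION}

A tiny difference between the limiting speeds of electrons and photons is magnified by powers of the Lorentz factor $\gamma$. For this reason synchrotron radiation is among the most sensitive probes of Lorentz violation \cite{jlm}, and it has been calculated in detail in several effective field theories \cite{eft}. It is natural to look for a similar magnification when the violation comes from noncommuting coordinates,
\begin{equation}\label{nc}
[x^\mu,x^\nu]_*=i\theta^{\mu\nu}\;,
\end{equation}
because in noncommutative electrodynamics (NCED) a magnetic field changes the speed of light \cite{gjpp}.

Castorina, Iorio and Zappal\`a \cite{ciz,ciz1,ciz2} stressed that the question needs a dynamical calculation. They performed one classically, at first order in $\theta$, for a prescribed current and for $\theta^{ij}=\epsilon^{ijk}\theta_k$ with $\vec\theta$ parallel to the field $\vec b$. For the ratio of the synchrotron spectrum in the orbital plane to the ordinary one they found
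\begin{equation}\label{old}
X\sim1+10\left(\frac{\omega_0}{\omega}\right)^{2/3}\lambda\gamma^4\;,\qquad
\lambda=2\,\vec\theta\cdot\vec b\;,
\end{equation}
for $\omega_0\ll\omega\ll\omega_0\gamma^3$, where $\omega_0$ is the orbital frequency. They also found vacuum Cherenkov radiation for $\lambda\gamma^2\gtrsim1$, and proposed pulsars as the place to improve the bound $\theta\lesssim(10\,{\rm TeV})^{-2}$ of \cite{car}. These ideas were later applied to heavy ion collisions \cite{hic}.

Much is known about propagation in this theory. The closest work is that of Alvarez-Gaum\'e and Barb\'on \cite{agb}. They solved exactly for the propagators in a constant field, by means of one change of coordinates for neutral particles and a different one for charged particles, and they noticed that charged particles behave as ``half-dipoles''. Photon propagation was studied further in \cite{prop} and described by an effective metric in \cite{metric}. The consistency of external currents was analyzed in \cite{agsv}, and emission in plane wave backgrounds in \cite{him}. To our knowledge, however, emission in a magnetic field has not been computed with a dynamical electron, and Eq.~(\ref{old}) has not been revised.

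Here that calculation is done to all orders in $\theta$. In the setting of Eq.~(\ref{old}), at fixed electron energy, the result is
\begin{equation}\label{new}
X=(1+\lambda/2)^{2/3}\;,
\end{equation}
which does not depend on $\gamma$. This is a limiting case of the quantum rates (\ref{emis}) and (\ref{pair}) of Section 3. Section 4 treats non-uniform fields, and Section 5 the consequences for bounds.

We set $\hbar=c=1$, use the signature $(+,-,-,-)$, and absorb the charge $e$ in the fields, with $\alpha=e^2/4\pi$. Loop effects, including ordinary vacuum polarization and ultraviolet--infrared mixing \cite{mrs}, are not considered.

\section{KINEMATIC AND DYNAMICAL CONTRIBUTIONS}

A heuristic first order argument shows why the magnification disappears. The later derivations do not rely on it.

Let an electron with kinetic momentum $\vec P$, energy $E$ and $\vec\beta=\vec P/E$ move in the plane orthogonal to $\vec b\parallel\vec\theta$. In the variables of the Seiberg--Witten (SW) map \cite{sw}, light travels in this plane with speed $1-\theta b$ \cite{gjpp}. If the charge is assigned the speed $\beta$, there is a mismatch $\theta b$, which competes with $1/\gamma^2$.

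There are two more terms of the same order. First, the electron dispersion relation \cite{car} gives a wave packet the velocity $(1-\theta b/2)\vec\beta$. Second, the SW Lagrangian contains the vertex $\frac12\theta^{\alpha\beta}F_{\alpha\mu}\bar\psi\gamma^\mu iD_\beta\psi$, which displaces the radiating charge from the center of the packet by $\vec d=\vec\theta\times\vec P/2$. The Lorentz force $d\vec P/dt=-\vec\beta\times\vec b$ rotates this vector, so the velocity of the charge is
\begin{equation}\label{heur}
\left(1-\frac{\theta b}{2}\right)\vec\beta+\frac12\,\vec\theta\times\frac{d\vec P}{dt}=(1-\theta b)\,\vec\beta\;.
\end{equation}
The speed of the charge relative to light is again $\beta$. The two dispersion relations alone would leave half of the mismatch, and the vertex is needed to remove the rest.

\section{NONCOMMUTATIVE ELECTRODYNAMICS IN A UNIFORM FIELD}

The action of NCED with an electron field is \cite{hay,car}
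\begin{equation}\label{action}
I=\int d^4x\left[-\frac1{4e^2}\hat F_{\mu\nu}*\hat F^{\mu\nu}
+\bar\psi*\gamma^\mu(i\partial_\mu\psi+\hat A_\mu*\psi)-m\bar\psi*\psi\right],
\end{equation}
where $*$ is the Moyal product and $\hat F_{\mu\nu}=\partial_\mu\hat A_\nu-\partial_\nu\hat A_\mu-i[\hat A_\mu,\hat A_\nu]_*$. The photon action used in \cite{ciz} is the first order SW expansion of its first term. In this Section $\theta^{0i}=0$, so that time evolution is Hamiltonian, while $\vec\theta$ has any direction.

The potential $\hat A_2=-Bx^1$, with $B>0$ and all other components zero, solves the field equations. It gives $\hat F_{ij}=-\epsilon_{ijk}B_k$ with $\vec B=(0,0,B)$. For constant fields the exact SW map is $F=(1-\hat F\theta)^{-1}\hat F$ \cite{sw}. Since $\hat F\theta\hat F=(\vec\theta\cdot\vec B)\hat F$, the magnetic field $\vec b$ of the SW description obeys
\begin{equation}\label{kappa}
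\vec B=\kappa\,\vec b\;,\qquad
\kappa\equiv1-\vec\theta\cdot\vec B=\frac1{1+\vec\theta\cdot\vec b}\;.
\end{equation}
We assume only that $\kappa>0$.

Let us begin with the photon, that is, a fluctuation $a_\mu$ of $\hat A_\mu$. This step is known \cite{agb,sw,seib}. The background derivatives $D_\mu=\partial_\mu-i[\hat A_\mu,\,\cdot\,]_*$ are ordinary ones, except for $D_2=\kappa\partial_2+B\theta_2\partial_3$. Hence $D_\mu=\partial/\partial y^\mu$ in the coordinates defined by
\begin{equation}\label{y}
x^0=y^0,\quad x^1=y^1,\quad x^2=\kappa y^2,\quad x^3=y^3+B\theta_2y^2\;.
\end{equation}
Substitution in Eq.~(\ref{nc}) gives
\begin{equation}\label{Theta}
[y^i,y^j]_*=i\epsilon^{ijk}\Theta_k\;,\qquad\vec\Theta=\vec\theta/\kappa\;.
\end{equation}
The cross term between the constant background and the fluctuation of $\hat F$ integrates to zero, and $d^4x=\kappa\,d^4y$. The photon action is thus
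\begin{equation}\label{photon}
I_\gamma=-\frac{\kappa}{4e^2}\int d^4y\,
\left(\frac{\partial a_\nu}{\partial y^\mu}-\frac{\partial a_\mu}{\partial y^\nu}-i[a_\mu,a_\nu]_*\right)^2 .
\end{equation}
Its quanta are transverse waves $\vec\epsilon\,e^{i\vec k\cdot\vec y-i\omega t}$ with $\omega=|\vec k|$, normalized as in ordinary electrodynamics with coupling $\alpha/\kappa$.

One can check this against the first order theory. The SW fields are functions of the covariant coordinates $\bar x^\mu=x^\mu+\theta^{\mu\nu}\hat A_\nu$ \cite{cov}, which here are
\begin{equation}\label{xbar}
\vec{\bar x}=\kappa\,\vec y+\vec B\,(\vec\theta\cdot\vec y)\;.
\end{equation}
If $\vec q$ is the wave vector conjugate to $\vec{\bar x}$, then $\omega=\kappa|\vec q+\vec\theta(\vec b\cdot\vec q)|$. At first order this is the relation $\omega=q(1-\vec\theta_T\cdot\vec b_T)$ of \cite{gjpp}, where $T$ denotes the part transverse to $\vec q$. For $\vec\theta\parallel\vec b$, Eq.~(\ref{photon}) in these coordinates has permittivity ${\rm diag}(\kappa,\kappa,\kappa^{-1})$ and inverse permeability ${\rm diag}(\kappa,\kappa,\kappa^3)$. At first order these are the tensors used in \cite{ciz1}.

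We now turn to the electron, and write all three-vector components with lower indices. Let $Y_i$ be the operator $\psi\mapsto y^i*\psi$. It is linear in $x$ and $-i\partial$, because $x^i*\psi=(x^i+\frac i2\theta^{ij}\partial_j)\psi$. The Dirac Hamiltonian in the background is
\begin{equation}\label{H}
H=\gamma^0(\vec\gamma\cdot\vec P+m)\;,\qquad
\vec P=(-i\partial_1,\;-i\partial_2+BY_1,\;-i\partial_3)\;,
\end{equation}
with derivatives taken with respect to $x$. By Eq.~(\ref{action}) a photon is absorbed through the operator $\gamma^0\vec\gamma\cdot\vec\epsilon\;e^{i\vec k\cdot\vec Y}$. Equations (\ref{y}), (\ref{Theta}) and (\ref{H}) give
\begin{equation}\label{alg}
[P_i,P_j]=-i\epsilon_{ijk}B_k\;,\quad[Y_i,P_j]=i\delta_{ij}\;,\quad[Y_i,Y_j]=i\epsilon_{ijk}\Theta_k\;.
\end{equation}
The nontrivial mixed cases are $[Y_2,P_2]=i/\kappa-iB\Theta_3=i$ and $[Y_3,P_2]=-iB\theta_2/\kappa+iB\Theta_2=0$. The middle relation is the essential one: the coordinates in which light has unit speed are conjugate to the kinetic momentum of the electron.

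Algebras of this kind are familiar from the planar noncommutative Landau problem \cite{landau}. To separate this one, define the guiding center
\begin{equation}\label{C}
C_1=Y_1-\frac{P_2}{B}-\Theta_2P_3\;,\qquad C_2=Y_2+\frac{P_1}{B}+\Theta_1P_3\;.
\end{equation}
By Eq.~(\ref{alg}) the three pairs $(P_1,P_2)$, $(Y_3,P_3)$ and $(C_1,C_2)$ commute with one another, and
\begin{equation}\label{CC}
[C_1,C_2]=i\left(\Theta_3+\frac1B\right)=\frac{i}{\kappa B}\;.
\end{equation}
These six operators are independent real linear combinations of $x^i$ and $-i\partial_i$. The space of wave functions is therefore the tensor product of the three corresponding irreducible representations and of spinor space. The Hamiltonian does not act on the guiding center. On the other factors it is the ordinary Hamiltonian in the field $B$, with levels $E^2=m^2+p^2+2nB$, where $p$ is the eigenvalue of $P_3$.

The vertex factorizes accordingly:
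\begin{equation}\label{fact}
e^{i\vec k\cdot\vec Y}=e^{i(k_1P_2-k_2P_1)/B}\;e^{i(k_3Y_3+\varphi P_3)}\;e^{i(k_1C_1+k_2C_2)}\;,
\end{equation}
with $\varphi=k_1\Theta_2-k_2\Theta_1$. The first factor is that of ordinary QED. The second sends $|p\rangle$ to $e^{i\varphi(p+k_3/2)}|p+k_3\rangle$, so it differs from the ordinary one by a phase. The third, which we call $U_k$, is a unitary operator on the guiding center alone.

For emission one sums over the final guiding center states, and this gives $U_kU_k^\dagger=1$ for any initial state. The golden rule for the transition from the level and spin $(n,s)$ to $(n',s')$ becomes
\begin{align}
dW&=\frac{\alpha}{\kappa}\,\frac{d^3k}{2\pi\omega}\,|M|^2\,\delta(E-E'-\omega)\;,\nonumber\\
M&=\langle n',s';p-k_3|\,\gamma^0\vec\gamma\cdot\vec\epsilon^{\,*}\,e^{-i(k_1P_2-k_2P_1)/B}\,|n,s;p\rangle\;,
\end{align}
where $M$ is taken in the oscillator and spinor spaces. It is exactly the matrix element of ordinary QED in the field $B$. Denoting ordinary rates by the subscript $0$, we obtain
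\begin{equation}\label{emis}
dW^{e\to e\gamma}(\vec\theta,\vec b)=(1+\vec\theta\cdot\vec b)\;
dW_0^{e\to e\gamma}\!\left(\frac{\vec b}{1+\vec\theta\cdot\vec b}\right).
\end{equation}
This holds for each pair of levels and spins, each $p$, and each photon momentum $\vec k$ and polarization.

In pair creation the photon lifts an electron from a negative to a positive energy state, and both guiding centers are summed. By Eq.~(\ref{CC}), for photon momenta $\vec k$ and $\vec k'$ this sum is
\begin{equation}
{\rm Tr}\,U_{k'}^\dagger U_k=\frac{\kappa B}{2\pi}\,(2\pi)^2\delta(k_1-k_1')\,\delta(k_2-k_2')\;.
\end{equation}
The delta functions reproduce the transverse normalization of the photon state. Their coefficient is $\kappa$ times the ordinary Landau degeneracy, and this cancels the factor $1/\kappa$ in the coupling:
\begin{equation}\label{pair}
W^{\gamma\to e^+e^-}(\vec\theta,\vec b)=W_0^{\gamma\to e^+e^-}\!\left(\frac{\vec b}{1+\vec\theta\cdot\vec b}\right).
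\end{equation}

By Eqs.~(\ref{emis}) and (\ref{pair}), a transition that is forbidden in ordinary QED in the field $B$ remains forbidden. The pair threshold is $\omega^2-k_3^2=4m^2$ for every $\vec\theta$. An electron in the lowest level, moving along the field, does not emit at any energy. This is the direction of motion for which Cherenkov radiation was reported in \cite{ciz2}.

For an explicit spectrum, take motion across the field with $\gamma\gg1$ and $B\ll m^2$. Inserting the standard quantum synchrotron formula \cite{blp} in Eq.~(\ref{emis}) gives
\begin{align}
\frac{dW}{d\omega}&=\frac{\alpha(1+\vec\theta\cdot\vec b)}{\sqrt3\,\pi\gamma^2}
\left[\left(\frac{E'}{E}+\frac{E}{E'}\right)K_{2/3}(\sigma)-\int_\sigma^\infty K_{1/3}(t)\,dt\right],\nonumber\\
\sigma&=\frac{2m^2\omega\,(1+\vec\theta\cdot\vec b)}{3\gamma bE'}\;,\qquad E'=E-\omega\;,\qquad\gamma=\frac Em\;.
\end{align}

To compare with Eq.~(\ref{old}), take also $\vec\theta\parallel\vec b$ and $\omega_0\ll\omega\ll E$. The ordinary energy radiated per passage, per unit frequency and solid angle in the orbital plane, is proportional to $\alpha(\omega/\omega_0)^2\gamma^{-4}K_{2/3}^2(\xi)$, with $\omega_0=b/E$ and $\xi=\omega/3\omega_0\gamma^3$ \cite{jackson}. We must replace $\alpha$ by $\alpha/\kappa$ and $\omega_0$ by $\kappa\omega_0$. Moreover, by Eq.~(\ref{xbar}) the solid angle in SW coordinates is $d\Omega/\kappa$ in that plane, which compensates the change of $\alpha$. Therefore
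\begin{equation}\label{X}
X=(1+\lambda/2)^2\,\frac{K^2_{2/3}\big((1+\lambda/2)\xi\big)}{K^2_{2/3}(\xi)}\;.
\end{equation}
Since $K_{2/3}(\xi)\propto\xi^{-2/3}$ for $\xi\ll1$, Eq.~(\ref{new}) follows.

In \cite{ciz,ciz1} the orbit is prescribed in SW coordinates. From Eqs.~(\ref{xbar}) and (\ref{alg}) its speed there is $\bar\beta=\kappa\beta$, so $\bar\gamma=(1-\bar\beta^2)^{-1/2}$ is not $E/m$. Instead $\gamma^{-2}\simeq\bar\gamma^{-2}-\lambda$. The Cherenkov condition $\lambda\bar\gamma^2>1$ thus asks for $\beta>1$, which no electron satisfies.

If one nevertheless compares spectra at fixed orbit, the same substitution and $(\xi^{2/3}K_{2/3})'=-\xi^{2/3}K_{1/3}$ give the first order correction $3\lambda\bar\gamma^2\xi K_{1/3}(\xi)/K_{2/3}(\xi)+O(\lambda)$. Its first term only reflects a change of the electron energy. It decreases like $\omega^{4/3}$ at low frequency, so we do not recover Eq.~(\ref{old}) in this parametrization either.

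The algebra (\ref{alg}) also controls processes with several photons. Electron propagators $S_j$, with the adjacent Dirac matrices, are functions of $\vec P$ and not of $\vec Y$. Repeated use of $S(\vec P)e^{i\vec k\cdot\vec Y}=e^{i\vec k\cdot\vec Y}S(\vec P+\vec k)$ gives
\begin{align}
&e^{i\vec k_N\cdot\vec Y}S_{N-1}(\vec P)\cdots S_1(\vec P)\,e^{i\vec k_1\cdot\vec Y}\nonumber\\
&\quad=e^{-\frac i2\sum_{j>l}\vec\Theta\cdot(\vec k_j\times\vec k_l)}\;e^{i\vec K_N\cdot\vec Y}\,
S_{N-1}(\vec P+\vec K_{N-1})\cdots S_1(\vec P+\vec K_1)\;,\label{multi}
\end{align}
where $\vec K_j=\vec k_1+\dots+\vec k_j$. This extends Filk's phase rule \cite{filk} to an electron in a magnetic field. In tree diagrams with one electron line, the $\vec k_j$ are sums of external photon momenta. The factor $e^{i\vec K_N\cdot\vec Y}$ is common to all diagrams and is treated as in Eq.~(\ref{fact}). The photon vertices in Eq.~(\ref{photon}) contain phases of the same form. Rates summed over guiding centers therefore depend on $\vec\theta$ only through $\kappa$ and through the products $\vec\Theta\cdot(\vec k\times\vec k')$ of two external \emph{photon} momenta.

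\section{NONCOMMUTATIVE ELECTRODYNAMICS IN NON-UNIFORM FIELDS}

Electrons in a pulsar follow curved field lines and also feel electric fields, so one must ask whether the cancellation depends on uniformity. We study this for a classical spinless charge and for any $\theta^{\mu\nu}$. We work in the Poisson limit, where $-i[f,g]_*$ is replaced by $\{f,g\}=\theta^{\mu\nu}\partial_\mu f\,\partial_\nu g$. This keeps all powers of $\theta\hat F$ and includes the whole first order theory.

The covariant derivatives are now vector fields,
\begin{equation}\label{V}
V_\mu=\partial_\mu+\{\hat A_\mu,\,\cdot\,\}\equiv V_\mu{}^\rho\partial_\rho\;,\qquad
[V_\mu,V_\nu]=\{\hat F_{\mu\nu},\,\cdot\,\}\equiv c_{\mu\nu}{}^\beta V_\beta\;.
\end{equation}
Each is the sum of a translation and a Hamiltonian vector field, so it is divergence free and preserves $\theta^{\mu\nu}$. With $N_{\mu\nu}=\partial_\nu\hat A_\mu$ one has the matrix identities $V=1+N\theta$ and $(1+\theta N)(1-\theta N^T)=1-\theta\hat F$. Hence $\kappa\equiv\det V$ satisfies $\kappa^2=\det(1-\theta\hat F)$, in agreement with Eq.~(\ref{kappa}). For $\kappa>0$ the $V_\mu$ are an orthonormal frame of the metric
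\begin{equation}\label{g}
g^{\rho\sigma}=\eta^{\mu\nu}V_\mu{}^\rho V_\nu{}^\sigma\;,\qquad\sqrt{|g|}=1/\kappa\;.
\end{equation}
Up to a conformal factor this is the effective metric of \cite{metric}.

The operator $i\partial_\mu+\hat A_\mu*$ in the Dirac equation has the Weyl symbol
\begin{equation}
P_\mu=p_\mu+\hat A_\mu(z)\;,\qquad z^\mu=x^\mu+\tfrac12\theta^{\mu\nu}p_\nu\;.
\end{equation}
The classical electron thus has the action $\int d\tau\,[-p_\mu\dot x^\mu+\Lambda(P^2-m^2)/2m]$, with a Lagrange multiplier $\Lambda$. Planar models of this type were studied in \cite{lsz}. The phase space brackets $\{p_\mu,z^\nu\}=\delta_\mu^\nu$ and $\{z^\mu,z^\nu\}=\theta^{\mu\nu}$ imply $\{P_\mu,z^\nu\}=V_\mu{}^\nu$ and $\{P_\mu,P_\nu\}=\hat F_{\mu\nu}$. With $\Lambda=1$ and $u_\mu=P_\mu/m$, the equations for the particle and the field are
\begin{align}
&\dot z^\rho=u^\mu V_\mu{}^\rho\;,\qquad\dot P_\nu=u^\mu\hat F_{\mu\nu}\;,\qquad u^2=1\;,\label{eom}\\
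&V_\mu\hat F^{\mu\nu}=-e^2J^\nu\;,\qquad J^\nu(x)=\int d\tau\,u^\nu\,\delta^4(x-z(\tau))\;.\label{field}
\end{align}
The source is located at $z$. By Eqs.~(\ref{g}) and (\ref{eom}) its world line obeys
\begin{equation}\label{timelike}
g_{\rho\sigma}\dot z^\rho\dot z^\sigma=1\;.
\end{equation}

To find the radiation, we linearize Eq.~(\ref{field}) around any background that is source free in the emission region. Write the fluctuation as $a_\mu=V_\mu{}^\rho{\cal A}_\rho$, and define
\begin{equation}
\Phi=d{\cal A}\;,\qquad h_{\mu\nu}=\Phi(V_\mu,V_\nu)\;,\qquad\zeta=\theta^{\rho\sigma}{\cal A}_\sigma\partial_\rho\;.
\end{equation}
The formula for the exterior derivative gives $h_{\mu\nu}=V_\mu a_\nu-V_\nu a_\mu-{\cal A}([V_\mu,V_\nu])$. Since $V_\mu$ preserves $\theta$, Cartan's formula gives $[V_\mu,\zeta]^\rho=\theta^{\rho\sigma}(\partial_\sigma a_\mu+V_\mu{}^\beta\Phi_{\beta\sigma})$. The variations of $\hat F$ and $V$ can then be written as
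\begin{equation}
\delta\hat F_{\mu\nu}=\zeta\hat F_{\mu\nu}+h_{\mu\nu}\;,\qquad
\delta V_\mu=[\zeta,V_\mu]+\theta^{\rho\sigma}V_\mu{}^\beta\Phi_{\beta\sigma}\,\partial_\rho\;.
\end{equation}
In the variation of Eq.~(\ref{field}) the terms with $\zeta$ add up to $\zeta(V_\mu\hat F^{\mu\nu})$, which vanishes on the background. Using Eq.~(\ref{V}), what remains is
\begin{equation}\label{lin}
V_\mu h^{\mu\nu}+c^{\mu\nu\beta}h_{\mu\beta}=-e^2J^\nu\;,
\end{equation}
where frame indices are raised with $\eta$.

On the other hand, because the $V_\mu$ are divergence free, the tensor $\Phi^{\rho\sigma}=h^{\mu\nu}V_\mu{}^\rho V_\nu{}^\sigma$ satisfies
\begin{equation}
\partial_\rho\Phi^{\rho\sigma}=\left(V_\mu h^{\mu\nu}+\tfrac12c^{\mu\beta\nu}h_{\mu\beta}\right)V_\nu{}^\sigma\;.
\end{equation}
The left side of Eq.~(\ref{lin}) equals this bracket minus $\frac12T^{\nu\mu\beta}h_{\mu\beta}$, where $T^{\nu\mu\beta}=c^{\nu\mu\beta}+c^{\mu\beta\nu}+c^{\beta\nu\mu}$ is totally antisymmetric. In coordinate components, with $\nabla$ the Levi-Civita connection of $g$, we arrive at
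\begin{equation}\label{maxwell}
\nabla_\rho(\kappa\,\Phi^{\rho\sigma})-\frac\kappa2\,T^{\sigma\rho\beta}\Phi_{\rho\beta}
=-e^2\int d\tau\,\dot z^\sigma\,\frac{\delta^4(x-z)}{\sqrt{|g|}}\;,\qquad d\Phi=0\;.
\end{equation}

These are Maxwell's equations for an ordinary point charge in the metric $g$, with coupling $\alpha/\kappa$ and one extra term that has no derivative of $\Phi$. The wave fronts of both polarizations are therefore null with respect to $g$. By Eq.~(\ref{timelike}) the source is timelike in the same metric. Hence the Cherenkov condition $k_\rho\dot z^\rho=0$ has no solution on the light cone, whatever the background, $\theta^{\mu\nu}$ and the energy.

The spectrum near the critical frequency follows if one makes the formation length approximation, as is done for ordinary curvature radiation. Unlike Eqs.~(\ref{timelike}) and (\ref{maxwell}), this last step holds only at leading order for large $\gamma=u^0$ on a fixed orbit.

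By Koszul's formula the acceleration in the metric $g$ has frame components
\begin{equation}\label{acc}
w_\nu=\frac1m\,u^\mu\hat F_{\mu\nu}+c_{\nu\mu\beta}u^\mu u^\beta\;.
\end{equation}
Define the radius of curvature $R$ by $\sqrt{-w^2}=\gamma^2/R$. Suppose that $\theta\hat F$ is small and varies over a length $\ell$. The second term in Eq.~(\ref{acc}) then changes $1/R$ by $O(\theta\hat F/\ell)$, independently of $\gamma$.

In the instantaneous rest frame the radiation forms in a region of size $R/\gamma^2$. Expand Eq.~(\ref{maxwell}) there in normal coordinates. Under the boost to that frame, a group of antisymmetrized indices gains at most one factor of $\gamma$. Thus $\partial\kappa$ and $T$ gain at most $\gamma$, the curvature tensor $\gamma^2$, and each further derivative one more $\gamma$. A term with $j\geq1$ derivatives of the background therefore has relative size at most of order $\theta\hat F\,(R/\gamma\ell)^j$, which \emph{decreases} with $\gamma$. The flat space formula \cite{jackson} applies, and the power measured in the frame $V_\mu$ is
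\begin{equation}\label{curv}
\frac{d{\cal P}}{d\omega}\simeq\frac{\alpha}{\kappa}\,\frac{\omega}{\sqrt3\,\pi\gamma^2}
\int_{2\omega R/3\gamma^3}^\infty K_{5/3}(t)\,dt\;.
\end{equation}
For a uniform field $R=E/B$, and this agrees with the classical limit of Section 3.

Finally, these results can be expressed in SW coordinates. Direct differentiation gives $V_\mu\bar x^\nu=(1-\theta\hat F)^\nu{}_\mu$. In the Poisson limit the SW field at $\bar x$ obeys $\hat F=F(1+\theta F)^{-1}$ also when it is not constant \cite{cov}. Consequently
\begin{equation}\label{swform}
ds^2=\big[(1+\theta F)\,d\bar x\big]^2\;,\qquad\frac{d\bar x}{d\tau}=(1+\theta F)^{-1}u\;.
\end{equation}
The second relation is the all orders form of Eq.~(\ref{heur}).

\section{CONSEQUENCES FOR BOUNDS ON NONCOMMUTATIVITY}

With the charge included, one tesla corresponds to $5.9\times10^{-17}\,{\rm GeV}^2$. For $\theta\leq(10\,{\rm TeV})^{-2}$,
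\begin{equation}\label{size}
|\vec\theta\cdot\vec b|<6\times10^{-25}\;(b/{\rm T})\;.
\end{equation}
For a 20 TeV electron, the estimate of $X-1$ in \cite{ciz} is $10^8(\omega_0/\omega)^{2/3}(b/{\rm T})$. Equation (\ref{new}) gives instead $|X-1|<4\times10^{-25}(b/{\rm T})$. Even in a magnetar, with $b=10^{11}$ T, Eqs.~(\ref{emis}) and (\ref{pair}) rescale the field and the normalization by less than $10^{-13}$. The phases in Eq.~(\ref{multi}) are also small. For a keV photon scattered to 20 TeV, the energy observed from the Vela pulsar \cite{hess}, they are at most of order $10^{-10}$.

The cancellation uses the fact that the same $\theta$ governs the electron and the photon, as the action (\ref{action}) requires. In models built directly on the SW map the photon self-coupling need not have this value, and it may vanish \cite{calmet}. It is therefore useful to see how large the effect can be without the cancellation.

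Let the photon action contain $r\theta$ in place of $\theta$, with $\theta^{0i}=0$. By Eq.~(\ref{swform}), the velocity of the charge has the following components in an orthonormal frame of the photon metric:
\begin{equation}
v=(1+r\theta F)(1+\theta F)^{-1}u=u+(r-1)\theta\hat Fu=u-(r-1)\theta\dot P\;.
\end{equation}
Its Lorentz factor relative to light is $\gamma/\sqrt{v^2}$, and Cherenkov emission requires $v^2\leq0$. Introduce the usual strong field parameter $\chi=(-\dot P^2)^{1/2}/m^2$. Since $u\cdot\dot P=0$, the spatial part of $\dot P$ has length at most $\gamma m^2\chi$, and its component orthogonal to $\vec u$ has length at most $m^2\chi$. Hence both $|\vec\theta\cdot(\vec u\times\dot{\vec P})|$ and $|\vec\theta\times\dot{\vec P}|$ are at most $\theta mE\chi$, and
\begin{equation}\label{eps}
|v^2-1|\leq2\varepsilon+\varepsilon^2\;,\qquad\varepsilon=|r-1|\,\theta\,mE\,\chi\;.
\end{equation}
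The field enters only through the acceleration it produces, so a strong field along the motion does not help. For curvature radiation $\chi\simeq\gamma^2/mR$. Taking $E=20$ TeV and $R\geq10$ km gives $\chi\leq0.06$ and $\varepsilon<10^{-8}|r-1|$. For $|r-1|\sim1$, an effect of order one would need $E\chi\gtrsim10^{11}$ GeV.

\section{CONCLUSIONS}

The results can be summarized as follows.

1) In a uniform magnetic field, with $\theta^{0i}=0$, the tree level rates of synchrotron emission and one-photon pair creation are given to all orders in $\theta$ by Eqs.~(\ref{emis}) and (\ref{pair}). The first order estimate (\ref{old}) is replaced by Eq.~(\ref{X}), and there is no vacuum Cherenkov radiation.

2) In the classical Poisson limit, the charge and its radiation share one metric in non-uniform backgrounds and for any $\theta^{\mu\nu}$. In the formation length approximation, curvature radiation has no correction that grows with $\gamma$.

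3) The general point made in \cite{ciz}, that dispersion relations cannot replace a dynamical calculation, is confirmed, since half of the cancellation comes from the emission vertex. The proposed pulsar test, however, does not improve the bound on $\theta$. For curvature radiation, Eq.~(\ref{eps}) shows that the mismatch of speeds stays negligible even if the photon self-coupling is changed by a factor of order one. Loop effects and collisions at large center of mass energy are not covered by this conclusion.

\end{document}
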